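\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Comparison Principles for Robin Problems]{A Short Proof of the Comparison Principles for Robin Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Langford's theorem that cap symmetrizing the source in a Robin Poisson problem on a spherical shell increases the convex means of the solution. The proof applies a single reflection to a maximizer in a weakly compact set. It works directly with $L^2$ data and needs no regularity theory, isoperimetric inequality, or approximation by iterated polarizations. The same argument treats balls, cylinders, and Dirichlet conditions. On a ball of radius $b$, it shows that the comparison holds exactly when the Robin parameter exceeds $-1/b$.
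\end{abstract}

\maketitle

\section{Introduction}

A comparison principle estimates the solution of a boundary value problem by the solution of a more symmetric one. The model is Talenti's theorem \cite{Talenti}: if $-\Delta u=f\geq0$ with zero Dirichlet data, then the Schwarz rearrangement of $u$ lies below the solution of the Schwarz symmetrized problem. Dirichlet results for partial symmetrizations were proved by Weitsman \cite{Weitsman} (cap) and by Alvino, Diaz, Lions, and Trombetti \cite{ADLT} (Steiner). For Neumann conditions on shells and cylinders, see Langford \cite{L1,L3} and Chapter 10 of Baernstein's book \cite{Baernstein}.

For Robin conditions, Alvino, Nitsch, and Trombetti \cite{ANT} compared Lorentz norms under Schwarz symmetrization. Langford \cite{L} then kept the domain fixed, rearranged the source on each of a family of slices, and compared the convex means of the solutions slice by slice. The purpose of this paper is to prove his theorems more simply.

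We first fix notation. Throughout, $n\geq2$, and
\[
A=\{x\in\R^n:a<|x|<b\},\qquad B=\{x\in\R^n:|x|<b\},
\]
where $0<a<b<\infty$. Let $\sigma$ be surface measure on $\Sph^{n-1}$ and let $K(\theta)=\{\xi\in\Sph^{n-1}:\xi_1>\cos\theta\}$. The \emph{cap symmetrization} of $f$ is the function $f^\#$ that, on almost every sphere $\{|x|=r\}$, has the same distribution as $f$ and is a nondecreasing function of $x_1$. Set
\[
Jf(r,\theta)=\int_{K(\theta)}f(r\xi)\,d\sigma(\xi),\qquad f^\bigstar=J(f^\#).
\]
Solutions are understood in the weak sense, and a Robin parameter $+\infty$ stands for the Dirichlet condition. The main result is Theorem 1.1 of \cite{L}, which we state together with its Dirichlet variants.

\begin{theorem}[Comparison on Shells]\label{th:shell}
Let $\alpha,\beta\in[0,+\infty]$ and $f\in L^2(A)$. Suppose that $-\Delta u=f$ and $-\Delta v=f^\#$ in $A$, and that both $w=u$ and $w=v$ satisfy
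\[
\frac{\partial w}{\partial\nu}+\alpha w=0\ \text{ on }\{|x|=a\},\qquad
\frac{\partial w}{\partial\nu}+\beta w=0\ \text{ on }\{|x|=b\}.
\]
If $\alpha=\beta=0$, suppose also that $f,u,v$ have mean zero. Then $v=v^\#$, and for almost every $r\in(a,b)$,
\begin{alignat}{2}
u^\bigstar(r,\theta)&\leq Jv(r,\theta)&\qquad&\text{for all }\theta\in(0,\pi),\label{eq:star}\\
\int_{\{|x|=r\}}\phi(u)\,dS&\leq\int_{\{|x|=r\}}\phi(v)\,dS&&\text{for all convex }\phi:\R\to\R.\label{eq:convex}
\end{alignat}
\end{theorem}

The same proof gives Theorems 1.2 and 1.3 of \cite{L}.

\begin{theorem}[Comparison on Balls]\label{th:ball}
Let $\beta\in[0,+\infty]$ and $f\in L^2(B)$. Suppose that $-\Delta u=f$ and $-\Delta v=f^\#$ in $B$, and that $u$ and $v$ satisfy the Robin condition with parameter $\beta$ on $\partial B$. If $\beta=0$, suppose also that $f,u,v$ have mean zero. Then $v=v^\#$, and \eqref{eq:star} and \eqref{eq:convex} hold for almost every $r\in(0,b)$.
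\end{theorem}

On a cylinder $D\times(0,\ell)$, we let $f^\#(x,\cdot)$ be the decreasing rearrangement of $f(x,\cdot)$, and put $Jf(x,y)=\int_0^yf(x,t)\,dt$ and $f^\bigstar=J(f^\#)$. In \cite{L} the next result is proved for smooth $D$ and for solutions that are $C^2$ up to the boundary. Neither assumption is needed here.

\begin{theorem}[Comparison on Cylinders]\label{th:cyl}
Let $D\subseteq\R^{n-1}$ be a bounded Lipschitz domain, $C=D\times(0,\ell)$, $\alpha\geq0$, and $f\in L^2(C)$. Suppose that $-\Delta u=f$ and $-\Delta v=f^\#$ in $C$, with Neumann conditions on $D\times\{0,\ell\}$ and Robin conditions with parameter $\alpha$ on $\partial D\times[0,\ell]$. If $\alpha=0$, suppose also that $f,u,v$ have mean zero. Then $v=v^\#$, and for almost every $x\in D$,
\[
u^\bigstar(x,\cdot)\leq Jv(x,\cdot)\ \text{ on }[0,\ell],\qquad
\int_0^\ell\phi(u(x,y))\,dy\leq\int_0^\ell\phi(v(x,y))\,dy
\]
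for all convex $\phi:\R\to\R$. If $u$ and $v$ are continuous on $\overline C$, this holds for every $x\in D$.
\end{theorem}

The proof in \cite{L} rests on the subharmonicity theorem for the star function from \cite{L1}. It also uses the Lipschitz continuity of symmetrized functions, Schauder theory, a maximum principle for weak subsolutions, a barrier argument on the boundary of a polar rectangle, and a passage from smooth to general data. We use none of these. Our tools are basic Sobolev space theory, weak compactness in $L^2$, Lebesgue's differentiation theorem, and the Hardy--Littlewood inequality.

The closest earlier method is polarization. Baernstein and Taylor \cite{BT} proved their rearrangement inequality on the sphere by choosing an extremal function in a compact class and polarizing it. Brock and Solynin \cite{BS} derived Dirichlet comparison theorems from polarization, and Papadimitriou \cite{P} did so for the Robin problem on an interval. Salda\~na and Tavares \cite{ST} polarized the source to obtain symmetry in a Neumann problem on balls and annuli. The reflection lemmas in Section 2 are standard in this circle of ideas. Detecting a nontrivial polarization by a strictly monotone weight is also a known device, see Van Schaftingen \cite{VS}. So is optimizing over the weakly compact convex hull of a rearrangement class, see Burton \cite{Burton} and Alvino, Lions, and Trombetti \cite{ALT}.

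The usual polarization route must reach $f^\#$ as a strong limit of iterated polarizations of $f$, and this takes an equicontinuity estimate and an approximation theorem \cite{BS,VS}. The point of our argument is that one need not reach $f^\#$ at all. It is enough to find \emph{some} symmetrized source, majorized by $f$, that does at least as well as $f$. Weak compactness supplies one, and self-adjointness then compares it with $f^\#$ in one line.

Section 2 sets up the solution operator and the facts about reflections. Section 3 proves the theorems and ends with the question, raised in \cite{L}, of negative Robin parameters.

\section{Background}

Let $\Omega$ be $A$ or $B$. We call the spheres $\{|x|=r\}\subseteq\Omega$ \emph{slices}, and write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$. Relations between functions hold almost everywhere.

\subsection{Robin Problems}
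Let $\gamma$ be the function on $\partial\Omega$ equal to the Robin parameter of each boundary sphere. If $\gamma\not\equiv0$, let $V$ consist of the functions in $H^1(\Omega)$ whose trace vanishes on $\{\gamma=+\infty\}$. If $\gamma\equiv0$, let $V$ consist of the functions in $H^1(\Omega)$ with mean zero. By Poincar\'e's inequality,
\[
\E(w,\varphi)=\int_\Omega\nabla w\cdot\nabla\varphi\,dx+\int_{\{\gamma<+\infty\}}\gamma w\varphi\,dS
\]
is an inner product on $V$ equivalent to that of $H^1(\Omega)$. So each $f\in L^2$ determines a unique $Gf\in V$ with
\[
\E(Gf,\varphi)=\ip f\varphi\qquad\text{for all }\varphi\in V.
\]
The operator $G:L^2\to L^2$ is compact by Rellich's theorem, and self-adjoint because $\ip f{Gh}=\E(Gf,Gh)$. In Theorems \ref{th:shell} and \ref{th:ball} we have $u=Gf$ and $v=Gf^\#$.

\subsection{Reflections and Polarization}
For a unit vector $\omega$, let
\[
R_\omega x=x-2(x\cdot\omega)\omega,\qquad\Omega_\omega=\{x\in\Omega:x\cdot\omega>0\}.
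\]
The words \emph{even} and \emph{odd} refer to $R_\omega$. Composition with $R_\omega$ preserves $V$, $\E$, and $\ip\cdot\cdot$, so it commutes with $G$. Thus $G$ preserves parity. Let $P_\omega$ be the cone of odd functions in $L^2$ that are nonnegative on $\Omega_\omega$, and note that $\ip pq\geq0$ for $p,q\in P_\omega$.

\begin{lemma}[Maximum Principle for Odd Functions]\label{lem:odd}
If $p\in P_\omega$, then $Gp\in P_\omega$.
\end{lemma}

\begin{proof}
The function $w=Gp$ is odd, so its trace on $\{x\cdot\omega=0\}$ vanishes. Hence the odd function $\varphi$ that equals $\min(w,0)$ on $\Omega_\omega$ belongs to $H^1(\Omega)$. It has mean zero, and its boundary trace vanishes wherever that of $w$ does, so $\varphi\in V$. Then $\E(\varphi,\varphi)=\E(w,\varphi)=\ip p\varphi\leq0$, and so $\varphi=0$.
\end{proof}

Given $g\in L^2$, let $g_0$ be its even part. Let $g_1,g_2\in P_\omega$ agree on $\Omega_\omega$ with the positive and negative parts of $g-g_0$. Then
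\[
g=g_0+g_1-g_2,\qquad\text{and we define}\qquad g^\omega=g_0+g_1+g_2.
\]
This is the \emph{polarization} of $g$: it swaps the values at $x$ and $R_\omega x$ when necessary to put the larger one in $\Omega_\omega$. In other words, $g^\omega=g\circ T$, where $T=R_\omega$ on $\{g_2\neq0\}$ and $T$ is the identity elsewhere. The map $T$ is an involution that preserves each slice and its surface measure.

Expanding $k\in L^2$ in the same way, and using that even and odd functions are orthogonal, we obtain from Lemma \ref{lem:odd} that
\begin{equation}\label{eq:pol}
\ip{Gg^\omega}{k^\omega}-\ip{Gg}k=2\ip{Gg_1}{k_2}+2\ip{Gg_2}{k_1}\geq0.
\end{equation}

\subsection{Cap Symmetrization}
For $f\in L^2$, the function $f^\#$ is measurable by Fubini's theorem, and $\|f^\#\|=\|f\|$. We need the Hardy--Littlewood inequality
\begin{equation}\label{eq:HL}
\ip fh\leq\ip{f^\#}{h^\#},\qquad f,h\in L^2.
\end{equation}
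For indicator functions, it holds on each slice because two sets overlap in at most the measure of the smaller one. The layer cake formula extends it to nonnegative functions, adding constants extends it to bounded ones, and truncation gives the general case.

\begin{lemma}[Symmetrized Functions]\label{lem:sym}
A function $g\in L^2$ satisfies $g=g^\#$ if and only if $g-g\circ R_\omega\in P_\omega$ for every $\omega$ with $\omega_1>0$. Consequently, if $g=g^\#$ then $Gg=(Gg)^\#$.
\end{lemma}

\begin{proof}
If $\omega_1>0$ and $x\in\Omega_\omega$, then $x_1>(R_\omega x)_1$, which shows that the condition is necessary. Conversely, assume the condition. Let $x,x'$ be Lebesgue points of $g$ on the same slice, with $x_1>x_1'$, and put $\omega=(x-x')/|x-x'|$. Then $\omega_1>0$, $x\in\Omega_\omega$, and $R_\omega x=x'$. Averaging $g\geq g\circ R_\omega$ over small balls about $x$ gives $g(x)\geq g(x')$. On almost every slice, almost every point is a Lebesgue point. On such a slice each set $\{g>t\}$ is therefore a cap $\{x_1>c\}$, up to a null set. Hence $g=g^\#$.

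The last assertion follows from Lemma \ref{lem:odd}, as $Gg-(Gg)\circ R_\omega=G(g-g\circ R_\omega)$.
\end{proof}

\section{Proofs of Main Results}

Everything follows from one inequality.

\begin{proposition}[Rearrangement Inequality for $G$]\label{prop:main}
For all $f,h\in L^2$,
\[
\ip{Gf}h\leq\ip{Gf^\#}{h^\#}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: A Weakly Compact Set.} Define
\[
\M(f)=\{g\in L^2:\ip g\varphi\leq\ip{f^\#}{\varphi^\#}\text{ for all }\varphi\in L^2\}.
\]
This set contains $f$ by \eqref{eq:HL}. It is weakly closed, being an intersection of closed half-spaces, and it is bounded, since $\varphi=g$ gives $\|g\|\leq\|f\|$. It is also stable under polarization, since $\ip{g\circ T}\varphi=\ip g{\varphi\circ T}$ and $(\varphi\circ T)^\#=\varphi^\#$. Because $G$ is compact, the set
\[
X=\{(g,k)\in\M(f)\times\M(h):\ip{Gg}k\geq\ip{Gf}h\}
\]
is weakly sequentially compact. It contains $(f,h)$, so we may choose $(g,k)\in X$ maximizing $\ip g{x_1}$.

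\textbf{Step 2: One Reflection.} Let $\omega_1>0$. By \eqref{eq:pol} we have $(g^\omega,k^\omega)\in X$. Since $g^\omega-g=2g_2$ and the odd part of $x_1$ is $\omega_1(x\cdot\omega)$, maximality gives
\[
0\geq\ip{g^\omega-g}{x_1}=4\omega_1\int_{\Omega_\omega}(x\cdot\omega)\,g_2\,dx.
\]
Hence $g_2=0$, that is, $g-g\circ R_\omega\in P_\omega$. By Lemma \ref{lem:sym}, $g=g^\#$.

\textbf{Step 3: Duality.} By Lemma \ref{lem:sym}, both $Gg$ and $Gh^\#$ equal their own symmetrizations. Test $k\in\M(h)$ with $\varphi=Gg$, and then $g\in\M(f)$ with $\varphi=Gh^\#$:
\[
\ip{Gf}h\leq\ip{Gg}k\leq\ip{Gg}{h^\#}=\ip g{Gh^\#}\leq\ip{f^\#}{Gh^\#}=\ip{Gf^\#}{h^\#}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:shell} and \ref{th:ball}]
Lemma \ref{lem:sym} gives $v=v^\#$, and Proposition \ref{prop:main} says that $\ip uh\leq\ip v{h^\#}$ for all $h\in L^2$. Let $U$ be a measurable union of slices. The choices $h=h^\#=\pm\chi_U$ give $\int_Uu\,dx=\int_Uv\,dx$. Next let $t\in\R$ and let $h$ be the indicator of $U\cap\{u>t\}$. Then $h^\#$ is the indicator of a subset of $U$ of the same measure, so
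\[
\int_U(u-t)_+\,dx=\ip{u-t}h\leq\ip{v-t}{h^\#}\leq\int_U(v-t)_+\,dx.
\]
As $U$ is arbitrary, almost every slice $S=\{|x|=r\}$ satisfies
\begin{equation}\label{eq:slice}
\int_Su\,dS=\int_Sv\,dS,\qquad\int_S(u-t)_+\,dS\leq\int_S(v-t)_+\,dS
\end{equation}
for all rational $t$, and hence by continuity for all real $t$.

Fix such a slice, on which also $v=v^\#$. Given $\theta\in(0,\pi)$, choose $t$ so that $v\geq t$ on the cap $S_\theta=rK(\theta)$ and $v\leq t$ on $S\setminus S_\theta$. Then
\[
\int_{S_\theta}(u^\#-t)\,dS\leq\int_S(u-t)_+\,dS\leq\int_S(v-t)_+\,dS=\int_{S_\theta}(v-t)\,dS,
\]
which is \eqref{eq:star}. Finally, a convex $\phi$ is an increasing limit of maxima of finitely many affine functions. Each such maximum has the form $c+c's+\sum_jc_j(s-t_j)_+$ with $c_j\geq0$. So \eqref{eq:convex} follows from \eqref{eq:slice} and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cyl}]
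After a dilation, $\ell=\pi$. We double the cylinder to the flat manifold $\Omega=\Sph^1\times D\subseteq\R^2\times\R^{n-1}$, and extend functions on $C$ by
\[
\tilde g(\cos y,\pm\sin y,x)=g(x,y).
\]
Define $V$, $\E$, and $G$ on $\Omega$ as in Section 2, with $\gamma=\alpha$ on $\Sph^1\times\partial D$. Take the circles $\Sph^1\times\{x\}$ as slices, so that cap symmetrization is with respect to the first coordinate $\cos y$. Then $\widetilde{g^\#}=(\tilde g)^\#$. For $\varphi\in H^1(\Omega)$, testing the equations on $C$ with $\varphi(\cos y,\sin y,x)+\varphi(\cos y,-\sin y,x)$ shows that $\tilde u=G\tilde f$ and $\tilde v=G(\tilde f)^\#$.

Now use only the vectors $\omega\in\Sph^1\times\{0\}$. Each $R_\omega$ is an isometry of $\Omega$ that preserves $V$, $\E$, and every slice, and any two points of a slice are exchanged by one of these reflections. Nothing else about the geometry was used above. So Section 2, Proposition \ref{prop:main}, and the preceding proof apply word for word, with Lebesgue points taken with respect to geodesic balls. Halving the resulting integrals over circles and arcs gives the theorem for almost every $x$. If $u$ and $v$ are continuous on $\overline C$, then both sides of each inequality are continuous in $x$, so the inequalities hold for every $x$.
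\end{proof}

The norm comparisons of \cite{L} follow at once.

\begin{corollary}
In each of the three theorems, $\|u\|_{L^p}\leq\|v\|_{L^p}$ for $1\leq p\leq+\infty$, and
\[
\operatorname{ess\,inf}v\leq\operatorname{ess\,inf}u\leq\operatorname{ess\,sup}u\leq\operatorname{ess\,sup}v,
\]
both on almost every slice and on the whole domain.
\end{corollary}

\begin{proof}
Take $\phi(s)=|s|^p$, $(s-t)_+$, and $(t-s)_+$.
\end{proof}

\subsection*{Concluding Remarks}
Langford \cite{L} asked whether comparison results survive for negative Robin parameters. We used the sign of the parameters only to construct $G$ and to know, in Lemma \ref{lem:odd}, that $\E$ is positive on nonzero odd functions. On balls this observation gives the exact range.

\begin{proposition}[Negative Parameters]
Theorem \ref{th:ball} remains true for $-1/b<\beta<0$, and \eqref{eq:star} fails for every $\beta\leq-1/b$.
\end{proposition}

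\begin{proof}
Expansion in spherical harmonics gives two classical facts. A nonzero harmonic function in $H^1(B)$ can satisfy $\partial w/\partial\nu=\lambda w$ on $\partial B$ only if $b\lambda\in\{0,1,2,\dots\}$. Also, $\int_{\partial B}\varphi^2\,dS\leq b\int_B|\nabla\varphi|^2\,dx$ whenever $\varphi\in H^1(B)$ has mean zero on $\partial B$.

Let $-1/b<\beta<0$ and $V=H^1(B)$. By the first fact and the Fredholm alternative, $G:L^2\to V$ is well defined and bounded. As before, it is compact and self-adjoint on $L^2$ and commutes with reflections. By the second fact, $\E(\varphi,\varphi)\geq(1+\beta b)\int_B|\nabla\varphi|^2\,dx>0$ for nonzero odd $\varphi\in V$. Thus Lemma \ref{lem:odd} holds, and the rest of the proof is unchanged.

For $\beta=-1/b$, take $f=0$ and $u=v=-x_1$. For $\beta<-1/b$, take $f=f^\#=x_1$ and
\[
u=v=\frac{x_1}{2n+4}\left(b^2-|x|^2+\frac{2b^2}{1+\beta b}\right).
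\]
These functions solve the Robin problems. In both cases $v$ is a negative multiple of $x_1$ on each slice with $r$ near $b$, and there $Jv<0<u^\bigstar$.
\end{proof}

\end{document}
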